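\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hmin}{h_{\min}}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
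\DeclareMathOperator{\pr}{pr}

\title{Entropy and Nielsen growth in arbitrary isotopy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Surface homeomorphism, Nielsen classes, topological entropy}

\begin{document}

\begin{abstract}
Let $g$ be a homeomorphism of a compact surface. We prove that the growth rate of the nonempty Nielsen classes of $g^n$ is strictly smaller than $\htop(g)$, unless $g$ has the least entropy in its isotopy class, in which case the two numbers agree. Carrasco, F.~Rodriguez-Hertz, J.~Rodriguez-Hertz and Ures proved this for $C^\infty$ diffeomorphisms isotopic to a pseudo-Anosov map. Here nothing is assumed about the regularity of $g$ or about its isotopy class. We also show that the gap has no positive lower bound in terms of the entropy and the isotopy class: in genus at least two, smooth maps isotopic to the identity can have both quantities arbitrarily close to any prescribed positive number.
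\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected surface, possibly nonorientable and possibly with boundary, and let $g\colon M\to M$ be a homeomorphism. Part of the entropy of $g$ is dictated by its isotopy class, namely
\[
 \hmin(g)=\inf\{\htop(g'):g'\text{ isotopic to }g\}.
\]
When $\chi(M)<0$, the Nielsen--Thurston classification \cite{Thurston,FLP} splits the class into periodic and pseudo-Anosov pieces. One has $\hmin(g)=\log\lambda$, where $\lambda$ is the largest stretch factor per iterate of a pseudo-Anosov piece, and $\lambda=1$ if there is no such piece \cite{Kobayashi,Jiang}.

A larger part of the entropy can be read from the homotopy data of periodic orbits.

\begin{definition}
Points $p,q\in\Fix(g^n)$ belong to the same \emph{Nielsen class of $g^n$} if some path $c$ joining them is homotopic to $g^n\circ c$ relative to its endpoints.
\end{definition}

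Write $C_n(g)$ for the number of nonempty classes, whatever their index, and put
\[
 h_N(g)=\limsup_{n\to\infty}\frac1n\log\max\{1,C_n(g)\}.
\]
Points in different classes are $(n,\varepsilon)$-separated for a fixed $\varepsilon>0$, as Ivanov observed \cite{Ivanov82}. For $\chi(M)<0$, Jiang proved that the essential classes alone have growth rate $\log\lambda$ \cite[\S3]{Jiang}. Together with the elementary cases in Section~\ref{sub:reduction}, this gives
\begin{equation}\label{eq:bounds}
 \hmin(g)\le h_N(g)\le\htop(g).
\end{equation}

The cases of equality have been studied for closed orientable surfaces and pseudo-Anosov classes. There Handel \cite{Handel} showed that the first inequality is an equality exactly when $g$ is semiconjugate to the pseudo-Anosov representative by a map homotopic to the identity. Recently Carrasco, F.~Rodriguez-Hertz, J.~Rodriguez-Hertz and Ures \cite{CHHU} proved that, for a $C^\infty$ diffeomorphism in such a class, the second inequality is strict as soon as $\htop(g)>\hmin(g)$. They asked whether their results survive for homeomorphisms \cite[Question~6.1]{CHHU}. Our first theorem determines the case of equality for every homeomorphism of every compact surface.

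\begin{theorem}[Strict entropy gap]\label{thm:gap}
Let $g$ be a homeomorphism of a compact connected surface. If $\htop(g)>\hmin(g)$, then $h_N(g)<\htop(g)$. Consequently,
\[
 h_N(g)=\htop(g)\quad\Longleftrightarrow\quad\htop(g)=\hmin(g).
\]
\end{theorem}

The equivalence follows from the first assertion and \eqref{eq:bounds}. For a map isotopic to the identity on a closed hyperbolic surface, $h_N(g)$ is the growth rate of the free homotopy classes of periodic trajectories. This rate is used to bound entropy from below, for instance in \cite{CM}. The bound turns out never to be exact for a map of positive entropy.

\begin{corollary}
If $g$ is isotopic to the identity and $\htop(g)>0$, then $h_N(g)<\htop(g)$.
\end{corollary}

One would like a quantitative form of Theorem~\ref{thm:gap}, bounding $\htop(g)-h_N(g)$ from below in terms of $\htop(g)$ and the isotopy class. Our second theorem shows that no such form holds in this generality, even for smooth maps.

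\begin{theorem}[No uniform gap]\label{thm:nouniform}
Let $M$ be a closed orientable surface of genus at least two, and let $a>0$. There are $C^\infty$ diffeomorphisms $g_j$ of $M$, isotopic to the identity, such that
\[
 h_N(g_j)\longrightarrow a\qquad\text{and}\qquad\htop(g_j)\longrightarrow a.
\]
\end{theorem}

The argument of \cite{CHHU} finds a fold in an unstable manifold, and uses Pesin theory and a Sard argument to show that the fold is incompatible with equality of entropies. It takes place in Fathi's hyperbolic extension of the pseudo-Anosov map \cite{Fathi,HHU}. We keep the idea of a fold, but we find it in the isotopy class of $g$ relative to finitely many periodic orbits, as a one-pronged singularity. Fathi's construction is then applied to the piece containing that singularity. We unwrap the one-prongs in a branched cover, as Militon \cite{Militon} and Garc\'ia-Sassi and Tal \cite{GT} do for maps that are pseudo-Anosov relative to a finite set. Our crossing lemma is a uniform relative of the intersection property from which \cite{GT} derives topological mixing. In our setting the piece may be a proper subsurface, and orbits may leave it for arbitrarily long times.

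The counting also has precedents. A factor map of an irreducible shift of finite type lowers entropy when it has a diamond, that is, two words with the same ends and the same image \cite[\S8.1]{LM}. The use of a Poincar\'e series and of inserted words comes from work on growth gaps and growth tightness of groups \cite{DOP,Sambusetti,ACT}.

The paper is arranged as follows. Section~\ref{sec:nielsen} reduces Theorem~\ref{thm:gap} to closed orientable surfaces, and shows that the Nielsen classes in excess of those imposed by the isotopy class are carried by finitely many subsurfaces containing a one-prong. Section~\ref{sec:trees} attaches two dual trees to such a subsurface. It establishes a specification property and constructs many orbit segments with the same homotopy data in $M$.

Section~\ref{sec:gap} proves Theorem~\ref{thm:gap}. Inserting these segments into orbits shows that a certain Poincar\'e series converges at the exponent $\htop(g)$. This controls the periodic orbits that often visit a suitable compact set, and the remaining orbits are shown to represent few classes. Section~\ref{sec:examples} proves Theorem~\ref{thm:nouniform}, and Section~\ref{sec:questions} lists some open problems.

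\section{Nielsen classes and relative decompositions}\label{sec:nielsen}

\subsection{Lifts and iterates}

In this subsection $M$ is a closed hyperbolic surface, with universal cover $\wt M$ and deck group $\Gamma$. Let $\Pi$ be the group of pairs consisting of an integer $n$ and a lift of $g^n$ to $\wt M$. We denote such a pair and its lift by the same letter $\sigma$, and call $|\sigma|=n$ the \emph{degree}. The elements of degree zero form $\Gamma$. The nonempty Nielsen classes of $g^n$ correspond to the $\Gamma$-conjugacy classes of those elements of degree $n$ that have a fixed point.

Let $D$ be a compact fundamental domain. If an element $\tau$ of degree one maps $D$ onto a set meeting $N$ translates of $D$, then $\tau^nD$ meets at most $N^n$ translates. Hence $C_n(g)\le N^n$, and $h_N(g)$ is finite.

The elements of degree one are quasi-isometries with common constants, and they extend to the circle at infinity. By the Morse lemma there is $c_0$ with the following property. If $|\tau|=1$ and $X$ is the convex hull of a closed $\tau$-invariant subset of the circle with at least two points, then the nearest-point projection to $X$ satisfies
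\begin{equation}\label{eq:proj}
 \dist\bigl(\tau(\pr_Xx),\pr_X(\tau x)\bigr)\le c_0\qquad(x\in\wt M).
\end{equation}

\begin{lemma}\label{lem:power}
For each $k\ge1$ there is $c$ such that, for every $n\ge1$, a Nielsen class of $g^{kn}$ contains at most $c$ Nielsen classes of $g^n$.
\end{lemma}

\begin{proof}
Let $\tau$ represent the class of $g^{kn}$. Each class of $g^n$ inside it is represented by some $\sigma$ with $\sigma^k=\tau$. Fix one such root $\sigma_0$. All the others lie in $\Delta\sigma_0$, where $\Delta$ is the centralizer of $\tau$ in $\Gamma$. The fixed subgroup of an automorphism of $\Gamma$ has rank at most that of $\Gamma$ \cite[Theorem~1.2]{JWZ}. So $\Delta$ is either $\Gamma$ or a free group of bounded rank.

The roots inject into $E=\langle\Delta,\sigma_0\rangle/\langle\tau\rangle\cong\Delta\rtimes\ZZ/k$, as elements of finite order. By the realization theorems for graphs and surfaces \cite{Culler,Kerckhoff}, $\operatorname{Aut}(\Delta)$ has finitely many conjugacy classes of elements of finite order. Thus only finitely many groups $E$ can occur, up to isomorphism. Each is hyperbolic, so it has finitely many conjugacy classes of elements of finite order. Each of these splits into at most $k$ classes under conjugation by $\Delta$.
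\end{proof}

\begin{lemma}\label{lem:twist}
There is $c_1$ such that, if $\beta\in\Gamma\setminus\{1\}$ commutes with an element $\tau$ of degree one, then $\beta^j\tau^n$ has a fixed point for at most $c_1n+1$ integers $j$.
\end{lemma}

\begin{proof}
Identify the axis $b$ of $\beta$ with $\mathbb R$, so that $\beta$ translates by $\ell>0$, and put $u(x)=\pr_b(\tau x)-\pr_b(x)$. By \eqref{eq:proj}, $|u(x)-u(\pr_bx)|\le c_0$. On $b$ the function $u$ is $\ell$-periodic and coarsely Lipschitz, with uniform constants. Since $\ell$ is bounded below by the systole, the oscillation of $u$ on $\wt M$ is at most $c_1\ell$, with $c_1$ independent of $\beta$ and $\tau$. If $\beta^j\tau^nx=x$, then $j\ell=-\sum_{i=0}^{n-1}u(\tau^ix)$. This confines $j$ to an interval of length $c_1n$.
\end{proof}

\subsection{Reduction to closed orientable surfaces}\label{sub:reduction}

If $\chi(M)\ge0$, then $h_N(g)=\hmin(g)$, so that \eqref{eq:bounds} and Theorem~\ref{thm:gap} hold. Indeed, for a torus map inducing a hyperbolic matrix $L$, one has $C_n(g)=|\det(L^n-I)|$, which grows at the rate $\htop(L)$. In the other cases $g$ is isotopic to an isometry, or to an affine map of zero entropy. The iterates of a fundamental domain then have polynomially bounded diameter, and $\pi_1(M)$ has polynomial growth. Hence $h_N(g)=0=\hmin(g)$.

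Suppose that $\chi(M)<0$ and $\partial M\ne\varnothing$, and let $g'$ be the double of $g$. Then $\htop(g')=\htop(g)$ and $\hmin(g')\le\hmin(g)$. The double of $M$ retracts equivariantly onto $M$, so $C_n(g)\le C_n(g')$. The theorem for $g'$ therefore implies the theorem for $g$.

Now let $M$ be closed. Let $\hat g$ be a lift of $g$ to the orientation cover, or $\hat g=g$ if $M$ is orientable. Choose an even $k$ such that $\hat g^k$ acts trivially on homology modulo $3$. The lifts of a point of $\Fix(g^n)$ are fixed by $\hat g^{kn}$, and Nielsen equivalence descends to $M$. By Lemma~\ref{lem:power}, $C_{kn}(\hat g)\ge C_n(g)/c$. Thus
\[
 h_N(\hat g^k)\ge k\,h_N(g),\qquad \htop(\hat g^k)=k\,\htop(g),\qquad \hmin(\hat g^k)\le k\,\hmin(g),
\]
and it suffices to treat $\hat g^k$.

\emph{Until the end of Section~\ref{sec:gap}, $M$ is closed and orientable of genus at least two, and $g$ acts trivially on $H_1(M;\ZZ/3)$.} In particular $g$ preserves orientation. By \cite[Theorem~1.2]{Ivanov92}, if a homeomorphism isotopic to $g$ preserves a family of disjoint, essential, pairwise nonisotopic simple closed curves, then it preserves each curve, its orientation, and each complementary component.

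\subsection{Folded blocks}

Let $P$ be a finite $g$-invariant set, and let $\cC$ be the canonical reduction system of $g$ in $M\setminus P$; see \cite[Chapter~13]{FM}. Choose $f$, isotopic to $g$ relative to $P$, with $f(\cC)=\cC$. Lifting the isotopy matches the lifts of $f^n$ with those of $g^n$. Matched lifts agree at infinity and on the preimage of $P$.

The curves of $\cC$ that are essential in $M$ cut it into annuli and open subsurfaces of negative Euler characteristic. We call the latter the \emph{blocks} of $P$. Each block $W$ is $f$-invariant, and their number is at most $|\chi(M)|$. Removing from $W$ the closed disks bounded by the other curves of $\cC$ leaves a single component $Y$ of $M\setminus\cC$.

Collapse each maximal disk of this kind to a point. The result is a surface $W^\circ\supset Y$, and the collapse $W\to W^\circ$ is a homotopy equivalence. Mark on $W^\circ$ the collapsed disks and the points of $P\cap Y$. The map induced by $f$ is isotopic, relative to the marked points, to a periodic or pseudo-Anosov homeomorphism $\psi$ of $W^\circ$. Accordingly we call $W$ \emph{periodic} or \emph{pseudo-Anosov}. In the second case $\psi$ may have one-prongs at the marked points and at the ends of $W^\circ$.

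\begin{definition}
A pseudo-Anosov block is \emph{folded} if $\psi$ has a one-prong at a marked point. A Nielsen class is \emph{carried} by a block $W$ if it is represented by an element of $\Pi$ preserving the limit set of a lift of $W$.
\end{definition}

Being carried by $W$ depends only on the isotopy class of $W$ in $M$.

\begin{proposition}\label{prop:blocks}
There is a finite, possibly empty, family of folded blocks, each belonging to some finite invariant set, such that all but $O(n+\lambda^n)$ of the nonempty Nielsen classes of $g^n$ are carried by a member of the family.
\end{proposition}

\begin{proof}
Choose finite invariant sets $P_1\subset P_2\subset\cdots$ such that $P_n$ meets every nonempty class of $g^n$. We sort the points $x\in P_n\cap\Fix(g^n)$ by their position in the decomposition associated with $P_n$. Two such points are Nielsen equivalent for $g^n$ if and only if they are so for $f^n$.

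Suppose that $x$ lies in an annulus. The union of the closed annuli with the same core class is $f$-invariant, and $f$ preserves the orientation of the core. So the class of $x$ is represented by $\beta^j\tau^n$, where $\beta$ represents the core and $\tau$ is a fixed element of degree one commuting with $\beta$. The number of core classes is bounded in terms of $M$. By Lemma~\ref{lem:twist}, the annuli account for $O(n)$ classes.

Suppose that $x$ lies in a block $W$. Its image in $W^\circ$ is a marked point fixed by $\psi^n$. Points whose images lie in the same component of $\Fix(\psi^n)$ are Nielsen equivalent, because the collapse is a homotopy equivalence. If $W$ is periodic, then $\psi^n$ is the identity or, by the Lefschetz formula, has at most $4-\chi(M)$ fixed points. If $W$ is pseudo-Anosov but not folded, then $\psi$ remains pseudo-Anosov when the marked points are forgotten. It is then conjugate to one of the finitely many pseudo-Anosov pieces of the class of $g$ on $M$, and $\psi^n$ has $O(\lambda^n)$ fixed points. If $W$ is folded, the class of $x$ is carried by $W$.

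It remains to see that only finitely many pseudo-Anosov blocks occur, up to isotopy in $M$. Let $U_n$ be the union of those of $P_n$. We show that $U_n$ can be isotoped into $U_{n+1}$.

The curves of the reduction system of $P_{n+1}$ that remain essential in $M\setminus P_n$ have periodic isotopy classes in $M\setminus P_n$. Hence the pseudo-Anosov pieces of $P_n$ can be made disjoint from them, by an isotopy relative to $P_n$. After this isotopy, each pseudo-Anosov block $W$ of $P_n$ lies in a block $W'$ of $P_{n+1}$. Moreover, its piece $Y$ lies in the union of the piece $Y'$ of $W'$ with some disks, each containing at most one point of $P_n$. Every curve in $Y\setminus P_n$ can thus be isotoped into $Y'$ within $M\setminus P_n$. If $W'$ were periodic, all these curves would have periodic isotopy classes, which is impossible in a pseudo-Anosov piece. So $W'\subset U_{n+1}$.

The integers $\chi(U_n)\ge\chi(M)$ are therefore nonincreasing, and eventually constant. From then on $U_{n+1}$ is obtained from $U_n$ by attaching annuli. This lowers the number of boundary circles unless the two subsurfaces are isotopic. So the sequence stabilizes. For each isotopy class of blocks that is folded for some $P_n$, we select one such $P_n$.
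\end{proof}

\section{Dual trees of a folded block}\label{sec:trees}

Fix a finite invariant set $P$ and a folded block $W$ of $P$. We keep the notation $\cC,f,Y,\psi$, and let $\kappa>1$ be the stretch factor of $\psi$.

\subsection{The orbifold cover}

Regard $M$ as a hyperbolic orbifold $\HH/\Gamma_P$ with a cone point of order three at each point of $P$. We choose the structure so that the curves of $\cC$ are geodesics. Define $\Pi_P$ and its degree as before, using lifts to $\HH$, and fix $G\in\Pi_P$ of degree one. The branched covering $\pi\colon\HH\to\wt M$ is coarsely Lipschitz, and it is equivariant under a degree-preserving surjection
\[
 \Pi_P\to\Pi,\qquad\sigma\mapsto\bar\sigma.
\]

The group $\Gamma_P$ has a torsion-free characteristic subgroup of finite index. So $G$ descends to a homeomorphism of a closed surface that is a finite-to-one extension of $g$, and hence has the same entropy \cite[Theorems~17 and~20]{Bowen}. Consequently, for every compact $A\subset\HH$ and every $\rho>0$ there are finite sets $E_n\subset\HH$ with
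\begin{equation}\label{eq:span}
 \limsup_{n\to\infty}\frac1n\log\#E_n\le\htop(g),
\end{equation}
such that each $p\in A$ satisfies $\max_{0\le i\le n}\dist(G^ip,G^ip')\le\rho$ for some $p'\in E_n$.

Let $\wt Y\subset\HH$ be the preimage of the open set $Y$. We call the components of $\HH\setminus\wt Y$ \emph{outer pieces}. An outer piece $V$ is the convex hull of its limit set $\partial V$, and may be a single geodesic. There are finitely many $\Gamma_P$-orbits of outer pieces, and each piece has cocompact stabilizer. Distinct pieces are a uniformly positive distance apart, so their limit sets are disjoint. For $\sigma\in\Pi_P$, let $\sigma_*V$ be the image of $V$ under the matched lift of a power of $f$. Its limit set is $\sigma(\partial V)$.

Straightening the invariant foliations of $\psi$ gives $\Gamma_P$-invariant measured geodesic laminations $\cL^s,\cL^u\subset\wt Y$. We use the following standard facts \cite{CB,FLP}. They can be read in the finite cover above, where a $j$-prong at a cone point becomes a $3j$-prong.
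\begin{enumerate}
\item[(L1)] The transverse measures are nonatomic and have full support. The two laminations have no common leaf. Every half-leaf is dense in its lamination modulo $\Gamma_P$, and crosses a set of leaves of infinite measure in the other lamination.
\item[(L2)] Acting on endpoints at infinity, $\sigma\in\Pi_P$ permutes the leaves. The image of a set of stable leaves has $\kappa^{|\sigma|}$ times its measure. For unstable leaves the factor is $\kappa^{-|\sigma|}$.
\item[(L3)] A complementary region of either lamination is a finite-sided ideal polygon, or an outer piece with crowns attached along its boundary.
\end{enumerate}
By (L3), a complete geodesic that meets $\wt Y$ and crosses no leaf of $\cL^u$ is a leaf or ends in a spike. Using (L1) we obtain:
\begin{enumerate}
\item[(L4)] Such a geodesic has $\Gamma_P$-translates converging to any prescribed leaf of $\cL^u$, and likewise for $\cL^s$. In particular, every complete geodesic meeting $\wt Y$ crosses a leaf of $\cL^s$ or of $\cL^u$.
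\end{enumerate}

\subsection{Fathi's map and its proper set}

The $\cL^s$-measure of the geodesic segment $[x,y]$ is a continuous pseudometric on $\HH$. Let $q_s\colon\HH\to\cT^s$ be the map to the completion $(\cT^s,d_s)$ of the associated metric space, which is the dual tree. Define $q_u\colon\HH\to\cT^u$ in the same way. Put $q=(q_s,q_u)$ and $\cT=\cT^s\times\cT^u$, with the maximum metric $d$. By (L2), each $\sigma\in\Pi_P$ induces a map $\sigma_*$ of $\cT$ that multiplies $d_s$ by $\kappa^{|\sigma|}$ and $d_u$ by $\kappa^{-|\sigma|}$.

Each outer piece has a single point as its image, and $\sigma_*q(V)=q(\sigma_*V)$. \emph{Distinct outer pieces have distinct images.} Indeed, a geodesic from $\partial V$ to $\partial V'$ meets $\wt Y$. By (L4) and (L1) it crosses a set of leaves of positive measure, and these leaves separate $V$ from $V'$.

The functions $d(q(G^{\pm1}x),G_*^{\pm1}q(x))$ are continuous and $\Gamma_P$-invariant, hence bounded. As in \cite{Fathi}, the limits
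\[
 H(x)=\Bigl(\lim_{n\to\infty}G_*^{-n}q_s(G^nx),\ \lim_{n\to\infty}G_*^{n}q_u(G^{-n}x)\Bigr)
\]
converge uniformly. They define a uniformly continuous map $H\colon\HH\to\cT$ such that, for some $C\ge1$,
\begin{equation}\label{eq:H}
 H\circ\sigma=\sigma_*\circ H\quad(\sigma\in\Pi_P),\qquad d(H(x),q(x))\le C.
\end{equation}
Let $\delta_s,\delta_u,\delta$ be the pseudometrics on $\HH$ obtained by pulling back $d_s,d_u,d$ under $H$. Then
\begin{equation}\label{eq:scale}
 \delta_s(\sigma x,\sigma y)=\kappa^{|\sigma|}\delta_s(x,y),\qquad
 \delta_u(\sigma x,\sigma y)=\kappa^{-|\sigma|}\delta_u(x,y).
\end{equation}

The map $H$ fails to be proper when outer pieces are present. The next lemma locates the failure.

\begin{lemma}\label{lem:proper}
\begin{enumerate}
\item If $z\in\cT$ is not of the form $q(V)$, then some ball about $z$ has bounded preimage under $H$.
\item There is $r_0$ such that $H^{-1}(q(V))$ lies within distance $r_0$ of $V$, for every outer piece $V$.
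\end{enumerate}
\end{lemma}

\begin{proof}
We first show that if $y_j\to\xi\in\partial\HH$ and $H(y_j)\to z$, then $\xi\in\partial V$ and $z=q(V)$ for some outer piece $V$. This implies (1).

After discarding finitely many terms, $d(q(y_j),z)\le2C$ for all $j$. So $[y_1,y_j]$ has measure at most $4C$ for each lamination. By Fatou's lemma the same holds for the ray $[y_1,\xi)$. Any limit of translates of this ray, recentered at points tending to $\xi$, is then a complete geodesic crossing no leaf. By (L4) it misses $\wt Y$. Hence the distance from the ray to $\HH\setminus\wt Y$ tends to zero. The outer pieces being uniformly separated, the ray approaches a single piece $V$. Thus $\xi\in\partial V$, and $q$ tends to $q(V)$ along the ray. It follows that $d(z,q(V))\le6C$.

The same reasoning applies to $G^iy_j\to G^i\xi\in\partial(G^i_*V)$. It gives $d(G^i_*z,G^i_*q(V))\le6C$ for every $i\in\ZZ$, and so $z=q(V)$.

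Suppose that (2) fails. After translating and passing to a subsequence, we have one piece $V$ and points $y_j\in H^{-1}(q(V))$ with $\dist(y_j,V)\to\infty$, whose nearest points in $V$ stay in a compact set. They accumulate at some $\xi\notin\partial V$. By the first part, $\xi\in\partial V'$ for a piece with $q(V')=q(V)$. This forces $V'=V$, a contradiction.
\end{proof}

The \emph{proper set} $\cU$ consists of the points $x\in\HH$ such that some ball about $H(x)$ has bounded preimage. It is open and $\Pi_P$-invariant. If $A\subset\cU$ is compact, then $\{x:\delta(x,A)\le\varepsilon\}$ is compact for small $\varepsilon>0$. By Lemma~\ref{lem:proper} and \eqref{eq:H}, each $x\notin\cU$ has an outer piece $V$ with
\begin{equation}\label{eq:thin}
 \dist(\sigma x,\sigma_*V)\le r_0\qquad\text{for every }\sigma\in\Pi_P.
\end{equation}

\subsection{Crossings and specification}

\begin{lemma}\label{lem:cross}
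There is $R$ with the following property. For all $x,y\in\HH$ and $\eta>0$, there are $p\in\HH$ and $\gamma\in\Gamma_P$ such that
\[
 \delta_s(p,x)\le R,\quad\delta_u(p,x)\le\eta,\qquad
 \delta_s(\gamma p,y)\le\eta,\quad\delta_u(\gamma p,y)\le R.
\]
\end{lemma}

\begin{proof}
Fix leaves $\ell^s$ and $\ell^u$ crossing at a point $o$. Choose a stable leaf crossing $\ell^u$ far out on each side of $o$, and let $B^s_\pm$ be the closed half-planes beyond these two leaves. Define $B^u_\pm$ similarly, with unstable leaves crossing $\ell^s$. The angles between the laminations are bounded below. So, by (L1), the leaves can be taken far enough out that the four half-planes are pairwise disjoint and
\begin{equation}\label{eq:far}
 d_s(q_s(o),q_s(B^s_\pm))>7C,\qquad d_u(q_u(o),q_u(B^u_\pm))>7C.
\end{equation}

We claim that there is $R'$ such that every geodesic segment of $\cL^u$-measure at most $3C$ and $\cL^s$-measure at least $R'$ has a translate that joins $B^s_-$ to $B^s_+$ and contains a point $o'$ with $d_u(q_u(o'),q_u(o))\le C$. Otherwise, take counterexamples of $\cL^s$-measure at least $j^2$. Each contains a subsegment of $\cL^s$-measure at least $j$ and $\cL^u$-measure at most $3C/j$. Center this subsegment at a point of $\cL^s$ that halves its $\cL^s$-measure. After translation, a subsequence converges to a complete geodesic that meets $\cL^s\subset\wt Y$ and crosses no unstable leaf. By (L4), a translate of that geodesic is as close to $\ell^u$ as we wish. The conclusion then holds for the counterexamples with $j$ large, which proves the claim. Enlarge $R'$ so that the claim also holds with $s$ and $u$ exchanged, and set $R=R'+2C$.

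We may assume that $\eta\le1$. Let $D$ be a closed ball with $\Gamma_PD=\HH$ and with positive $\delta_s$- and $\delta_u$-diameters. For each $n$, some translate of $G^nD$ contains $x$. By \eqref{eq:scale}, its $\delta_u$-diameter tends to zero and its $\delta_s$-diameter tends to infinity. So there is a path $\alpha$ starting at $x$ along which $\delta_u(\cdot,x)\le\eta$ and $\delta_s(\cdot,x)\le R$, with $\delta_s(\cdot,x)=R$ at its final point.

By \eqref{eq:H}, the set $q_u(\alpha)$ lies within $3C$ of $q_u(x)$, and the claim applies to the geodesic segment with the same ends as $\alpha$. Hence a translate of $\alpha$ joins $B^s_-$ to $B^s_+$, and its image under $q_u$ lies within $3C+3C+C$ of $q_u(o)$. By \eqref{eq:far} it misses $B^u_\pm$.

Using $G^{-n}D$, we find in the same way a path $\alpha'$ from $y$ along which $\delta_s(\cdot,y)\le\eta$ and $\delta_u(\cdot,y)\le R$. A translate of $\alpha'$ joins $B^u_-$ to $B^u_+$ and misses $B^s_\pm$. The four half-planes alternate around the circle at infinity, so the two translated paths intersect. This gives $p\in\alpha$ and $\gamma$ with $\gamma p\in\alpha'$.
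\end{proof}

We say that $p$ \emph{$\varepsilon$-traces the segment $(x,n)$ from time $t$} if there is $\beta\in\Pi_P$ of degree $t$ such that
\[
 \delta(\sigma\beta p,\sigma x)\le\varepsilon\qquad\text{whenever }0\le|\sigma|\le n.
\]
By \eqref{eq:scale}, the left side depends on $\sigma$ only through its degree.

\begin{proposition}[Specification]\label{prop:spec}
For every $\varepsilon>0$ there is $k\ge1$ with the following property. Given segments $(x_1,n_1),\dots,(x_r,n_r)$ with $n_j\ge0$, put $t_j=\sum_{i<j}(n_i+2k)$. Then some $p$ with $\delta(p,x_1)\le\varepsilon$ $\varepsilon$-traces each $(x_j,n_j)$ from time $t_j$.
\end{proposition}

\begin{proof}
Choose $k$ with $R\kappa^{-k}/(1-\kappa^{-1})<\varepsilon$, and let $\eta>0$ be small. Start with $p_1=x_1$ and $\beta_1=1$. Given $p_j$, apply Lemma~\ref{lem:cross} to $G^{t_{j+1}-k}p_j$ and $G^{-k}x_{j+1}$, obtaining $p'$ and $\gamma$. Set $p_{j+1}=G^{k-t_{j+1}}p'$ and $\beta_{j+1}=G^k\gamma G^{t_{j+1}-k}$. By \eqref{eq:scale},
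\begin{align*}
 \delta_s(p_{j+1},p_j)&\le R\kappa^{k-t_{j+1}},&
 \delta_u(p_{j+1},p_j)&\le\eta\kappa^{t_{j+1}-k},\\
 \delta_s(\beta_{j+1}p_{j+1},x_{j+1})&\le\eta\kappa^{k},&
 \delta_u(\beta_{j+1}p_{j+1},x_{j+1})&\le R\kappa^{-k}.
\end{align*}
Take $p=p_r$ and $0\le|\sigma|\le n_j$. Up to finitely many terms that tend to zero with $\eta$, the distance $\delta_u(\sigma\beta_jp,\sigma x_j)$ is at most $R\kappa^{-k}$, and $\delta_s(\sigma\beta_jp,\sigma x_j)$ is at most
\[
 \kappa^{t_j+n_j}\sum_{j\le i<r}R\kappa^{k-t_{i+1}}\le\frac{R\kappa^{-k}}{1-\kappa^{-1}}.
\]
Both are less than $\varepsilon$ when $\eta$ is small enough.
\end{proof}

\subsection{The horseshoe of a one-prong}

This is the only place where we use that $W$ is folded.

\begin{proposition}\label{prop:diamond}
There are a compact set $B\subset\cU$ and an integer $m_0\ge1$ with the following property. For every $l\ge1$ there are $2^l$ distinct elements $w\in\Pi_P$ of degree $lm_0$, all with the same image in $\Pi$, and each satisfying $wB\cap B\ne\varnothing$.
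\end{proposition}

\begin{proof}
Let $\wt Y_0$ be a component of $\wt Y$. In this proof, the elements of $\Pi_P$ that preserve its limit set act on $\wt Y_0$ as the matched lifts of powers of $\psi$. Sending a point to its pair of leaves defines a continuous equivariant map $\iota\colon\wt Y_0\to\cT$, which is injective on small foliated rectangles.

Let $a$ be a periodic point of $\psi$ that is neither marked nor singular. Choose a lift $\tilde a\in\wt Y_0$ and an element $\theta$ of positive degree that fixes $\tilde a$ and its four half-leaves. The leaves of $a$ contain no other periodic point, so they are nonsingular, and their straightened lifts are approximated by leaves from both sides. Hence $z=\iota(\tilde a)$ is not of the form $q(V)$. By Lemma~\ref{lem:proper}, the preimage $B$ under $H$ of a small closed ball about $z$ is a compact subset of $\cU$. Let $\mathcal R$ be a small foliated rectangle centered at $\tilde a$, such that $\iota(\mathcal R)$ lies in the interior of this ball.

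Near the one-pronged marked point, the foliations are the images of the horizontal and vertical lines in $\mathbb C/\{\pm1\}$. A stable leaf and an unstable leaf passing close to this point meet twice, at points $y_0\ne y_1$, and bound a bigon around it. By density we may take these to be the two leaves of $a$. Follow the unstable leaf from $\tilde a$ to a lift $\tilde y_i$ of $y_i$. Then follow the stable leaf to a lift $\gamma_i^{-1}\tilde a$ of $a$, where $\gamma_i\in\Gamma_P$. The two resulting loops at $a$ differ by the boundary of the bigon. This curve bounds a disk in $W^\circ$, so it is contractible in $M$. Therefore $\bar\gamma_0=\bar\gamma_1$.

The points $y_0,y_1$ are distinct transverse homoclinic points of $a$. For large $j$, the elements $\sigma_i=\theta^j\gamma_i\theta^j$ thus stretch $\mathcal R$ across itself in two disjoint strips, which contain the points $\theta^j\gamma_i\tilde y_i$. This is a Smale horseshoe. Each of the $2^l$ words $w$ of length $l$ in $\sigma_0,\sigma_1$ has a fixed point $a_w\in\mathcal R$, and these points are distinct. Since $w_*$ has only one fixed point in $\cT$, namely $z_w=\iota(a_w)$, the words are distinct elements of $\Pi_P$. They all have the image $\bar\sigma_0^{\,l}$ and the degree $lm_0$, where $m_0=|\sigma_0|$.

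It remains to pass from $\psi$ to $g$. The leaves of $a_w$ straighten to crossing geodesics $\ell^s,\ell^u$ with $z_w=(q_s(\ell^s),q_u(\ell^u))$. Write $G_*^n\ell$ for the image of a leaf under the action in (L2), and let $G$ act on $\HH$ again. The curves $G^{-n}(G^n_*\ell^s)$ and $G^n(G_*^{-n}\ell^u)$ have the same endpoints as $\ell^s$ and $\ell^u$, so they meet at some point $x_n$. By \eqref{eq:H}, $d(H(x_n),z_w)\le C\kappa^{-n}$. Hence $H(x_n)$ and $H(wx_n)=w_*H(x_n)$ both tend to $z_w$. For large $n$, both $x_n$ and $wx_n$ lie in $B$.
\end{proof}

\section{Strict entropy gap}\label{sec:gap}

Since $h_N(g)$ is finite, we may assume that $h=\htop(g)$ is finite. In the first two subsections we keep the folded block $W$ and the notation of Section~\ref{sec:trees}. The projection to $M$ of a set $A\subset\HH$ is denoted by $\underline A$.

\subsection{Returns to the proper set}

For a compact set $A\subset\cU$, let
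\[
 \Sigma(A)=\{\bar\sigma:\sigma\in\Pi_P,\ |\sigma|\ge0,\ \sigma A\cap A\ne\varnothing\}\subset\Pi.
\]
This set records the homotopy data in $M$ of the orbit segments that begin and end in $\underline A$.

\begin{proposition}\label{prop:series}
For every compact $A\subset\cU$, one has $\sum_{\alpha\in\Sigma(A)}e^{-h|\alpha|}<\infty$.
\end{proposition}

\begin{proof}
Enlarge $A$ so that it contains the set $B$ of Proposition~\ref{prop:diamond}. Put $A_j=\{x:\delta(x,A)\le j\varepsilon\}$, with $\varepsilon>0$ so small that $A_3$ is compact. Let $\nu$ bound the number of $\gamma\in\Gamma_P$ with $\gamma y\in A_3$, uniformly in $y\in\HH$. Let $k$ be given by Proposition~\ref{prop:spec} for the accuracy $\varepsilon/2$. Finally choose $l$ so large that, with $m=lm_0$,
\begin{equation}\label{eq:choice}
 2^l>\nu^4(m+2k)e^{4kh}.
\end{equation}
Let $\mathcal W$ be the set of $2^l$ elements given by Proposition~\ref{prop:diamond}, and $\omega\in\Pi$ their common image. For $w\in\mathcal W$, choose $x_w$ with $x_w,wx_w\in A$.

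Say that $x\in\HH$ has a \emph{$j$-mark at time $i$} if there are $\beta,w\in\Pi_P$ with
\[
 |\beta|=i,\qquad\bar w=\omega,\qquad\beta x\in A_j,\qquad w\beta x\in A_j.
\]
Let $\cA$ be the set of $a\in\Pi$ with $|a|\ge0$ for which one can choose $\sigma_a\in\Pi_P$ and $x_a\in\HH$ such that $\bar\sigma_a=a$, both $x_a$ and $\sigma_ax_a$ lie in $A_2$, and $x_a$ has no $2$-mark at any time in $[0,|a|-m]$. Fix these choices, and put $Q(s)=\sum_{a\in\cA}e^{-s|a|}$.

\begin{claim}\label{cl:cut}
Every element of $\Sigma(A)$ has the form $a_r\omega\,a_{r-1}\omega\cdots\omega\,a_0$, with $r\ge0$ and $a_j\in\cA$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:cut}]
We prove this for every $\bar\sigma$ such that $|\sigma|\ge0$ and $x,\sigma x\in A_2$ for some $x$, by induction on the degree. If $x$ has no $2$-mark in $[0,|\sigma|-m]$, then $\bar\sigma\in\cA$. Otherwise take the first such mark, with its elements $\beta,w$. Then $\bar\beta\in\cA$. The induction hypothesis applies to the element $\sigma\beta^{-1}w^{-1}$ and the point $w\beta x$.
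\end{proof}

\begin{claim}\label{cl:insert}
One has $Q(h)\,2^le^{-(m+4k)h}\le\nu^4(m+2k)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:insert}]
Consider a word $(a_1,w_1,\dots,a_r,w_r)\in(\cA\times\mathcal W)^r$, and call $n=\sum_j(|a_j|+m+4k)$ its duration. By Proposition~\ref{prop:spec}, a point of $A_3$ $\varepsilon/2$-traces the segments
\[
 (x_{a_1},|a_1|),\ (x_{w_1},m),\ \dots,\ (x_{a_r},|a_r|),\ (x_{w_r},m)
\]
in this order, with gaps $2k$. Take the sets $E_n$ of \eqref{eq:span} for $A_3$, with $\rho$ so small that $\dist\le\rho$ implies $\delta\le\varepsilon/2$. Then some $p\in E_n$ $\varepsilon$-traces the same segments from the same times.

We bound the number of words of $r$ pairs traced in this way by a given $p$. Suppose that the letters before $a_j$ are known, so that the time $t$ at which the segment of $a_j$ begins is known. Let $i$ be the first time, not earlier than $t$, at which $p$ has a $1$-mark. Since $p$ traces the segment of $w_j$, it has a $1$-mark at time $t+|a_j|+2k$. On the other hand, a $1$-mark of $p$ at a time in $[t,t+|a_j|-m]$ would give $x_{a_j}$ a $2$-mark at a time in $[0,|a_j|-m]$, which is excluded. Thus
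\[
 i-t-2k\le|a_j|<i-t+m,
\]
and there are at most $m+2k$ possibilities for $|a_j|$.

Let $\beta$ be the element of degree $t$ by which $p$ traces the segment of $a_j$. Both $\beta p$ and $\sigma_{a_j}\beta p$ lie in $A_3$. Once the degrees are known, each of $\beta$ and $\sigma_{a_j}\beta$ has at most $\nu$ possibilities. This leaves at most $\nu^2$ possibilities for $a_j$, and in the same way at most $\nu^2$ for $w_j$. So $p$ traces at most $(\nu^4(m+2k))^r$ words.

For $s>h$, summing $e^{-sn}$ over all words of $r$ pairs gives
\[
 \bigl(Q(s)\,2^le^{-(m+4k)s}\bigr)^r\le\bigl(\nu^4(m+2k)\bigr)^r\sum_{n\ge0}\#E_n\,e^{-sn}.
\]
The last series converges by \eqref{eq:span}, and does not depend on $r$. Take $r$-th roots, let $r\to\infty$, and then let $s$ decrease to $h$.
\end{proof}

Claim~\ref{cl:insert} and \eqref{eq:choice} give $Q(h)e^{-mh}<1$. By Claim~\ref{cl:cut}, the series in the statement is at most $\sum_{r\ge0}Q(h)^{r+1}e^{-rmh}$, which is finite.
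\end{proof}

\subsection{Orbits that avoid the proper set}

Outside $W$ the map $g$ may have a great deal of entropy. We show that this cannot produce many classes carried by $W$.

\begin{proposition}\label{prop:rare}
For every $\eta>0$ there are a compact set $A\subset\cU$ and $\vartheta>0$ with the following property. Among the Nielsen classes of $g^n$ carried by $W$, only $O(e^{\eta n})$ contain a point $x$ with
\begin{equation}\label{eq:rare}
 \#\{0\le i<n:g^ix\in\underline A\}<\vartheta n.
\end{equation}
\end{proposition}

\begin{proof}
Let $\wt W\subset\wt M$ be a lift of $W$, with stabilizer $\Gamma_W$ in $\Gamma$. Let $X$ be the convex hull of its limit set, which is at finite Hausdorff distance from $\wt W$, and write $\pr=\pr_X$. Choose a lift $\tau_f$ of $f$ preserving $\wt W$, and let $\tau\in\Pi$ be the matched lift of $g$. Cover $X$ by the $\Gamma_W$-translates of a compact set $D$, which we call \emph{cells}. By \eqref{eq:proj}, there is $N$ such that a cell containing $\pr(x)$ leaves at most $N$ possibilities for a cell containing $\pr(\tau x)$.

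\begin{claim}\label{cl:thin}
There is $c\ge1$ such that, for every $m\ge1$, the set $M\setminus\underline\cU$ has an open neighborhood $K_m$ with the following property. As $x\in\wt M$ ranges over the points above $K_m$ whose projection $\pr(x)$ lies in a given cell, the points $\pr(\tau^mx)$ meet at most $cm$ cells.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:thin}]
All bounds in this proof are independent of $m$. Project \eqref{eq:thin} to $\wt M$ and use uniform continuity. We obtain $r_1$, and for each $m$ a neighborhood $K_m$, such that every $x$ above $K_m$ satisfies
\[
 \dist(\tau^ix,\tau_f^iV')\le r_1\qquad(0\le i\le m)
\]
for some component $V'$ of the preimage of $M\setminus Y$ in $\wt M$. There are two cases.

If $V'\subset\wt W$, then $V'$ is a lift of one of the finitely many disks that make up $W\setminus Y$, and so is $\tau_f^mV'$. In this case $x$ is at bounded distance from $\pr(x)$. The given cell leaves boundedly many possibilities for $V'$, and $V'$ determines $\tau^mx$ up to a bounded error.

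Otherwise $V'$ lies on or beyond a boundary line of $\wt W$. Let $b$ be the corresponding boundary geodesic of $X$. For $0\le i\le m$, the point $\pr(\tau^ix)$ lies within a bounded distance $r_2$ of the geodesic $b_i$ with endpoints $\tau^i(\partial b)$. In particular the given cell leaves boundedly many possibilities for $b$.

The map $f$ preserves each end of $W$, with its orientation. So some $\tau_b\in\Gamma_W\tau$ commutes with the stabilizer of $b$. It moves the points of the $r_2$-neighborhood of $b$ by a bounded amount. The bound can be taken independent of $b$, since there are finitely many $\Gamma_W$-orbits of boundary geodesics. Write $\tau^i=\gamma_i\tau_b^i$ with $\gamma_i\in\Gamma_W$, so that $b_i=\gamma_ib$. The points $\pr(\tau_b^ix)=\gamma_i^{-1}\pr(\tau^ix)$ lie within $r_2$ of $b$. By \eqref{eq:proj}, consecutive ones are a bounded distance apart. Hence $\pr(\tau^mx)$ lies within $r_2$ of a segment of $b_m$ of length $O(m)$, determined by $b$ and the given cell.
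\end{proof}

Given $m$, choose a compact set $A\subset\cU$ whose projection contains $M\setminus K_m$. A class carried by $W$ is represented by $\gamma\tau^n$, with $\gamma\in\Gamma_W$. Suppose that it contains a point satisfying \eqref{eq:rare}, and let $x$ be a lift of that point fixed by $\gamma\tau^n$. After conjugating by $\Gamma_W$, we have $\pr(x)\in D$. Then $\pr(\tau^nx)\in\gamma^{-1}D$, so it suffices to count the possible cells containing $\pr(\tau^nx)$.

Divide $[0,n]$ into $\lfloor n/m\rfloor$ intervals of length $m$ and a remainder. Fewer than $\vartheta n$ of these intervals begin at a time when the orbit is outside $K_m$. Record which ones they are. On them and on the remainder, use the bound of $N$ possibilities per step. On the other intervals use Claim~\ref{cl:thin}. The number of cells is at most
\[
 2^{n/m}\,(cm)^{n/m}\,N^{\vartheta nm+m}.
\]
This is $O(e^{\eta n})$ if we first take $m$ large and then take $\vartheta$ small.
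\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
After the reductions of Section~\ref{sub:reduction}, we have $0\le\log\lambda<h<\infty$. By Proposition~\ref{prop:blocks}, it suffices to show that the classes carried by a single folded block $W$ have growth rate smaller than $h$.

Take $A$ and $\vartheta$ from Proposition~\ref{prop:rare}, with $\eta=h/2$. Apart from $O(e^{hn/2})$ exceptions, each class of $g^n$ carried by $W$ contains a point $x$ whose first $n$ iterates visit $\underline A$ at least $\vartheta n$ times. The map $g$ permutes the Nielsen classes of $g^n$. So, at the cost of a factor $n$ in the count, we may assume that $x\in\underline A$.

By Proposition~\ref{prop:series}, there is an integer $T\ge1$ such that
\[
 \sum_{\alpha\in\Sigma(A),\ |\alpha|\ge T}e^{-h|\alpha|}\le\frac12.
\]
For large $n$, cut the closed orbit of $x$ at every $T$-th visit to $\underline A$, joining any incomplete final portion to the preceding one. This gives $r\ge\vartheta n/T-1$ segments, each of duration at least $T$. Lift their endpoints to points $x_0,\dots,x_r=x_0$ of $A$. Choose $\sigma_j\in\Pi_P$ with $\sigma_jx_{j-1}=x_j$, whose degree is the duration of the $j$-th segment. Then $\bar\sigma_r\cdots\bar\sigma_1$ has degree $n$ and fixes $\pi(x_0)$, so it represents the class of $x$. Each factor lies in $\Sigma(A)$ and has degree at least $T$.

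For fixed $r$, the number of such products of degree $n$ is at most $e^{hn}2^{-r}$. Summing over $r$, we find that the number of classes carried by $W$ is at most
\[
 O(e^{hn/2})+4n\,e^{hn}\,2^{-\vartheta n/T}.
\]
Its exponential growth rate is smaller than $h$.
\end{proof}

\section{Absence of a uniform gap}\label{sec:examples}

The examples are linked twist maps \cite{Devaney}, related to the eggbeaters for which Chor and Meiwes \cite{CM} showed that entropy and homotopical orbit growth agree up to a bounded error. Here we make one of the two twists slow and the other very strong. The slow twist divides the error by a long return time.

\begin{proof}[Proof of Theorem~\ref{thm:nouniform}]
Fix $0<\varepsilon<1/10$. Identify a subsurface $S\subset M$ with the torus $(\mathbb R/\ZZ)^2$ minus the open disk of radius $\varepsilon$ about $(1/2,1/2)$. Choose a smooth function $v\colon\mathbb R/\ZZ\to[1-\varepsilon,1+\varepsilon]$ with $v(y)=1+y$ near $0$. Let $\phi_t$ be the flow of a smooth vector field on $M$ that equals $v(y)\,\partial_x$ on $S$.

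Let $\zeta\colon\mathbb R\to\mathbb R$ be smooth and supported in $(-1/4,1/4)$, with $\zeta(t)=t$ for $|t|\le1/8$. For a large integer $T$, put $k=\lfloor e^{aT}\rfloor$ and define
\[
 \Theta(x,y)=(x,\,y+k\,\zeta(Tx))\qquad\text{on the annulus }\mathcal N=\{|x|\le1/(4T)\}.
\]
Extend $\Theta$ by the identity, and set $g=\phi_{1/T}\circ\Theta$. Scaling $\zeta$ and the time of the flow gives an isotopy from the identity to $g$.

\emph{Upper bound.} An orbit in $\mathcal N$ leaves it at the next iterate. To return, it must cross the strips $1/(4T)\le x\le1/2-\varepsilon$ and $1/2+\varepsilon\le x\le1-1/(4T)$ along the flow. For large $T$ this takes at least $(1-4\varepsilon)T$ iterates. Moreover $\|D\phi_{1/T}\|\le e^{c/T}$ and $\|D\Theta\|\le ckT$, with $c$ independent of $T$. On a surface, Ruelle's inequality \cite{Ruelle} for $g$ and $g^{-1}$ and the variational principle bound the entropy by $\lim\frac1n\log\|Dg^n\|$. Therefore
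\[
 \htop(g)\le\frac cT+\frac{\log(ckT)}{(1-4\varepsilon)T}.
\]

\emph{Lower bound.} Let $(j_i)_{i\in\ZZ}$ be an $r$-periodic sequence of integers in $[1,k/8]$. By diagonal dominance, the system
\[
 (kT+2)x_i-x_{i-1}-x_{i+1}=j_i
\]
has a unique $r$-periodic solution, and it satisfies $|x_i|\le1/(8T)$. Put $y_i=x_i-x_{i-1}$. Then $\Theta(x_i,y_i)=(x_i,\,y_{i+1}+j_i)$.

For large $T$, the flow moves this point horizontally at speed $1+y_{i+1}$. At time $s/T$ its first coordinate is $s/T$ plus a convex combination of $x_i$ and $x_{i+1}$. So it is outside $\mathcal N$ for $s=1,\dots,T-1$, and it reaches $(x_{i+1},y_{i+1})$ modulo $\ZZ^2$ for $s=T$. Thus $(x_1,y_1)\in\Fix(g^{rT})$.

The trajectory of this point under the isotopy lies in $S$. It represents the word $\beta^{j_1}\alpha\cdots\beta^{j_r}\alpha$, where $\alpha$ and $\beta$ are the horizontal and vertical generators of the free group $\pi_1(S)$. Two such words are conjugate in $\pi_1(S)$ only if their sequences differ by a cyclic permutation. The same is true in $\pi_1(M)$, since $M$ retracts onto $S$. Nielsen equivalent points have freely homotopic trajectories, so $C_{rT}(g)\ge\lfloor k/8\rfloor^r/r$. Hence
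\[
 h_N(g)\ge\frac{\log\lfloor k/8\rfloor}{T}.
\]

As $T\to\infty$, the lower bound tends to $a$ and the upper bound tends to $a/(1-4\varepsilon)$. Since $h_N\le\htop$, a diagonal choice with $\varepsilon\to0$ gives the required sequence.
\end{proof}

\section{Questions}\label{sec:questions}

We have not settled the following problems.

\begin{question}[Local uniformity]
The maps in Theorem~\ref{thm:nouniform} leave every compact set of homeomorphisms. If $h_N(g)>\hmin(g)$, is $\htop-h_N$ bounded away from zero on a $C^0$ neighborhood of $g$?
\end{question}

\begin{question}[Continuity]
Is $h_N$ continuous on the whole homeomorphism group of a closed surface? For $C^{1+\alpha}$ diffeomorphisms in a pseudo-Anosov class, continuity in the $C^0$ topology is proved in \cite{CHHU}.
\end{question}

\begin{question}[Planar surfaces]
The construction in Section~\ref{sec:examples} uses orbits that always cross a nonseparating curve in the same direction. Does the conclusion of Theorem~\ref{thm:nouniform} fail on surfaces of genus zero with negative Euler characteristic?
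\end{question}

\end{document}
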